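\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\sig}{\sigma}
\newcommand{\Sig}{\Sigma}
\newcommand{\Lam}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\paeom}{\ensuremath{\bbp\text{-a.e.\ }\om\in\Om}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A direct approach to quenched limit theorems for random expanding dynamical systems}
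\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the quenched (i) large deviations theorem, (ii) central limit theorem and (iii) local central limit theorem of Dragi\v cevi\'c, Froyland, Gonz\'alez-Tokman and Vaienti for random compositions of expanding maps.
The main step is an induction on time, which shows that the moment generating functions of the Birkhoff sums have no zeros in a fixed disc.
The same estimate makes these functions submultiplicative up to a factor $2$, so their normalised logarithms converge by the theorems of Kingman and Vitali.
No spectral decomposition of the twisted transfer operator cocycle is required, and we use neither the multiplicative ergodic theorem, nor the implicit function theorem, nor cones.
The driving system may be any invertible ergodic one allowed in the original work, and two of the original admissibility conditions are dropped.
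\end{abstract}

\tableofcontents

\section{Introduction}

The Nagaev--Guivarc'h method \cite{Nagaev,GH,HH} obtains limit theorems for a dynamical system from the leading eigenvalue of a twisted transfer operator.
Dragi\v cevi\'c, Froyland, Gonz\'alez-Tokman and Vaienti \cite{DFGTV} extended it to random compositions
$T_\om^{(n)}=T_{\sig^{n-1}\om}\circ\dots\circ T_\om$
of maps of a space $X$, driven by an invertible ergodic transformation $\sig$ of a probability space $(\Om,\bbp)$.
For an observable $g\colon\Om\times X\to\R$, they study the Birkhoff sums
\[
S_ng(\om,x)=\sum_{j=0}^{n-1}g(\sig^j\om,T_\om^{(j)}x),
\]
where $\om$ is fixed and $x$ is distributed according to an equivariant measure $\mu_\om$.
The distribution of these sums is encoded in the moment generating functions
\begin{equation}\label{eq:Z}
Z_n(\om,\theta)=\int e^{\theta S_ng(\om,\cdot)}\,d\mu_\om,\qquad\theta\in\C .
\end{equation}
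A spectral analysis of $Z_n$ has three steps.
\begin{enumerate}
\item[R1.] Express $Z_n$ through a cocycle of twisted transfer operators.
\item[R2.] For small $\theta$, split this cocycle into a dominant one-dimensional part and an exponentially smaller remainder.
\item[R3.] Show that the dominant part depends regularly on $\theta$.
\end{enumerate}
The first step is an identity. For the other two, \cite{DFGTV} uses the multiplicative ergodic theorem for the twisted cocycle and its adjoint, semicontinuity of Lyapunov exponents, and two applications of the implicit function theorem in Banach spaces.

In this paper we keep R1 and replace R2 and R3 by two elementary steps.
\begin{enumerate}
\item[D2.] Show by induction on $n$ that $Z_n(\om,\cdot)$ has no zeros in a disc independent of $n$ and $\om$.
\item[D3.] Deduce that $2|Z_n|$ is submultiplicative, and hence that $\frac1n\log Z_n$ converges to a non-random holomorphic function.
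\end{enumerate}
The idea behind D2 is to rescale the twisted iterates so that they have integral one at every time.
The twist then becomes a small additive error of integral zero.
The \emph{untwisted} cocycle forgets such errors exponentially fast, so they do not accumulate.

We now state the results, which are the three main theorems of \cite{DFGTV}.
Conditions (C0), (C1) and (C3) are recalled in Section~\ref{sec:cocycles}; they are three of the five conditions that define an \emph{admissible} cocycle in \cite{DFGTV}.
Observables, which are regular and fiberwise centered, and the variance $\Sig^2$ are defined in Section~\ref{sec:obs}, exactly as in that paper.

\begin{mainthm}[Quenched large deviations theorem]\label{thm:ldt}
Let the transfer operator cocycle satisfy \textup{(C0)}, \textup{(C1)} and \textup{(C3)}, and let $g$ be an observable with $\Sig^2>0$.
There are $\ep_0>0$ and a non-random, nonnegative, continuous, strictly convex function $c\colon(-\ep_0,\ep_0)\to\R$, whose only zero is $0$, such that for \paeom\ and all $\ep\in(0,\ep_0)$,
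\[
\lim_{n\to\infty}\frac1n\log\mu_\om\big(S_ng(\om,\cdot)>n\ep\big)=-c(\ep).
\]
\end{mainthm}

The hypothesis $\Sig^2>0$ is a standing assumption in \cite{DFGTV}, made in Section~3.6 there. The example $g=0$ shows that it cannot be omitted from Theorem~\ref{thm:ldt}.

\begin{mainthm}[Quenched central limit theorem]\label{thm:clt}
Let the transfer operator cocycle satisfy \textup{(C0)}, \textup{(C1)} and \textup{(C3)}, and let $g$ be an observable.
For \paeom\ and all bounded continuous $\phi\colon\R\to\R$,
\[
\lim_{n\to\infty}\int\phi\Big(\frac{S_ng(\om,\cdot)}{\sqrt n}\Big)\,d\mu_\om=\int\phi\,d\mathcal N(0,\Sig^2),
\]
where $\mathcal N(0,0)$ means the point mass at $0$.
\end{mainthm}

The local theorem also requires the aperiodicity condition (C5) of \cite{DFGTV}, which is recalled in Section~\ref{sec:lclt}.

\begin{mainthm}[Quenched local central limit theorem]\label{thm:lclt}
In the setting of Theorem~\ref{thm:clt}, suppose that \textup{(C5)} holds.
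Then $\Sig^2>0$, and for \paeom\ and all bounded intervals $J\subset\R$,
\[
\lim_{n\to\infty}\sup_{s\in\R}\bigg|\Sig\sqrt n\,\mu_\om\big(s+S_ng(\om,\cdot)\in J\big)-\frac{|J|}{\sqrt{2\pi}}\,e^{-\frac{s^2}{2n\Sig^2}}\bigg|=0 .
\]
\end{mainthm}

Several other proofs of R2 and R3 are known.
Hafouta and Kifer \cite{HK} use the complex cones of Rugh \cite{Rugh} and Dubois \cite{Dubois}; see also Demers and Liverani \cite{DL}.
Dragi\v cevi\'c and Sedro \cite{DS} shorten R3 with the analytic implicit function theorem, while retaining the multiplicative ergodic theorem.
The shortest treatment we know is that of Dolgopyat and Hafouta \cite[Appendix D]{DH}, who adapt the perturbation argument of Hennion and Herv\'e \cite{HH} to sequences of operators.
The perturbative route is also taken in the recent work \cite{AFGNV} on open systems.
Each of these approaches constructs equivariant functions, dual functionals and multipliers for the twisted cocycle, and proves that they are regular in $\theta$ and that the remainder decays.
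None of this is needed below.
The central limit theorem can also be reached through martingales \cite{Kifer,ASIP} or mixing of all orders \cite{Auer}, but those arguments do not give Theorems~\ref{thm:ldt} and~\ref{thm:lclt}.

Our argument has several precedents.
The normalised recursion in D2 is the one whose fixed point is found in \cite[Section 3.3]{DFGTV}; we merely follow its orbits.
Such recursions, and telescoping sums for their errors, are standard for Feynman--Kac models with positive weights \cite{DelMoral}.
Heinrich \cite{Heinrich} bounded ratios of successive characteristic functions inductively for $m$-dependent sums, and Liu, Wang, Yin and Yu \cite{LWYY} derived zero-free regions from the convergence of Markov chains for spin systems.
Comparing two values of a functional through its non-vanishing on a complex disc, as we do in D3, is an idea from the theory of complex cones \cite{Rugh,Dubois}.
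The passage from a bounded holomorphic $\frac1n\log Z_n$ to the central limit theorem is due to Bryc \cite{Bryc}; in non-autonomous dynamics such logarithms are used in \cite{Hafouta,DH}, where they come from R2 and R3.
The deductions in Section~\ref{sec:limit} are classical, and are included for completeness.

In summary, our contribution is the direct proof of D2 and D3 in Sections~\ref{sec:zerofree} and~\ref{sec:Lambda}.
No result of the works just discussed is used in the proofs.
We do not revisit the supplementary results of \cite{DFGTV} on equivalent forms of (C5) and on periodic observables.

\section{Preliminaries}

This section records the two classical convergence theorems that we need, describes the setting, and constructs the measures $\mu_\om$.

\subsection{The theorems of Kingman and Vitali}

\begin{thm}[Kingman \cite{Kingman}]\label{thm:kingman}
Let $\sig$ be an ergodic measure-preserving transformation of a probability space, and let $a_n$ be integrable real functions with $a_{n+k}\le a_n+a_k\circ\sig^n$ for all $n,k\ge1$.
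Then $a_n/n$ converges almost everywhere to a constant in $[-\infty,\infty)$.
\end{thm}

\begin{thm}[Vitali {\cite[\S5.21]{Titchmarsh}}]\label{thm:vitali}
Suppose that a uniformly bounded sequence of holomorphic functions on an open disc $D$ converges pointwise on a set with an accumulation point in $D$.
Then it converges locally uniformly on $D$ to a holomorphic function, and the same holds for its derivatives.
\end{thm}

\subsection{Notions of variation}

Let $(X,m)$ be a probability space, and write $m(f)=\int f\,dm$.
As in \cite[Section 2.2]{DFGTV}, $\B\subset L^1(m)$ is the Banach space of complex-valued functions of finite variation, with norm $\|f\|=\|f\|_1+\var(f)$.
Apart from this Banach space structure, we use three of the axioms imposed there on $\var$:
\[
1\in\B,\qquad
\|f\|_{\infty}\le C_{\var}\|f\|,\qquad
\var(fh)\le\|f\|_\infty\var(h)+\|h\|_\infty\var(f).
\]
In particular,
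\begin{equation}\label{eq:algebra}
|m(f)|\le\|f\|\quad\text{and}\quad\|fh\|\le2C_{\var}\|f\|\,\|h\|\qquad\text{for }f,h\in\B .
\end{equation}

\subsection{Cocycles of transfer operators}\label{sec:cocycles}

Let $\sig$ be an invertible ergodic measure-preserving transformation of $(\Om,\bbp)$, and let $T_\om\colon X\to X$, $\om\in\Om$, be non-singular maps.
The skew product $\tau(\om,x)=(\sig\om,T_\om x)$ is understood to be measurable, as the definition of $\Sig^2$ requires.
The transfer operator $\mcl_\om$ is determined by
\begin{equation}\label{eq:duality}
m(\psi\cdot\mcl_\om f)=m\big((\psi\circ T_\om)\cdot f\big),\qquad f\in L^1(m),\ \psi\in L^\infty(m).
\end{equation}
It preserves integrals and nonnegativity. We set $\mcl_\om^{(n)}=\mcl_{\sig^{n-1}\om}\circ\dots\circ\mcl_\om$, with $\mcl_\om^{(0)}$ the identity.
Our assumptions, numbered as in \cite{DFGTV}, are the following.
\begin{enumerate}[leftmargin=3.5em]
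\item[(C0)] $\Om$ is a Borel subset of a Polish space and $\sig$ is a homeomorphism. The operators $\mcl_\om$ are bounded on $\B$, and $\Om$ is covered by countably many Borel sets on each of which $\om\mapsto\mcl_\om$ is norm continuous.
\item[(C1)] For some $K>0$, the operator norm on $\B$ satisfies $\|\mcl_\om\|\le K$ for \paeom.
\item[(C3)] For some $K',\lambda>0$ and \paeom,
\[
\|\mcl_\om^{(n)}f\|\le K'e^{-\lambda n}\|f\|\qquad\text{whenever }n\ge0,\ f\in\B\text{ and }m(f)=0 .
\]
\end{enumerate}
Admissibility in \cite{DFGTV} further requires a Lasota--Yorke inequality (C2) and a lower bound (C4), which we do not use.
Thus the random Lasota--Yorke maps and the piecewise expanding maps in higher dimensions considered there are covered.
Whenever countably many properties hold almost everywhere, we discard a $\sig$-invariant null set and treat them as holding for every $\om$.

\begin{lemma}[The equivariant densities]\label{lem:acim}
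There is a measurable $v\colon\Om\times X\to[0,\infty)$, unique up to null sets, such that $v_\om:=v(\om,\cdot)\in\B$, $m(v_\om)=1$ and $\mcl_\om v_\om=v_{\sig\om}$ for \paeom.
Moreover, $\|v_\om\|\le V$ for a constant $V$ and \paeom.
\end{lemma}

\begin{proof}
The probability densities $w_n(\om)=\mcl^{(n)}_{\sig^{-n}\om}1$ satisfy, by (C1) and (C3),
\[
\|w_{n+1}(\om)-w_n(\om)\|=\big\|\mcl^{(n)}_{\sig^{-n}\om}(\mcl_{\sig^{-n-1}\om}1-1)\big\|\le K'e^{-\lambda n}(K+1)\|1\| .
\]
Hence they converge in $\B$ to probability densities $v_\om$ of uniformly bounded norm.
Letting $n\to\infty$ in $\mcl_\om w_n(\om)=w_{n+1}(\sig\om)$ gives $\mcl_\om v_\om=v_{\sig\om}$.
By (C0), each $w_n$ is Borel with separable range. So $\om\mapsto v_\om\in L^1(m)$ is strongly measurable, and has a jointly measurable representative.

If $\tilde v$ is another such family, then $\|\tilde v_{\sig^n\om}-v_{\sig^n\om}\|_1$ is at most $2$ and tends to $0$ by (C3).
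Its integral over $\Om$ does not depend on $n$, and therefore vanishes.
\end{proof}

We put $d\mu_\om=v_\om\,dm$ and $d\mu=v\,d(\bbp\times m)$.
By \eqref{eq:duality}, $T_\om$ sends $\mu_\om$ to $\mu_{\sig\om}$, and so $\mu$ is $\tau$-invariant.

\section{Twisted transfer operator cocycles}

After introducing the observable and the twisted cocycle, we carry out step D2 in Proposition~\ref{prop:key} and step D3 in Theorem~\ref{thm:Lambda}.
Conditions (C0), (C1) and (C3) are in force from now on.

\subsection{The observable}\label{sec:obs}

\begin{defn}[Observable]
An \emph{observable} is a measurable function $g\colon\Om\times X\to\R$ such that, with $g_\om=g(\om,\cdot)$,
\[
g\in L^\infty(\bbp\times m),\qquad
\esssup_{\om\in\Om}\var(g_\om)<\infty,\qquad
\int g_\om\,d\mu_\om=0\ \text{ for }\paeom .
\]
\end{defn}

By \eqref{eq:algebra}, there is a constant $A>0$ such that $\|g_\om f\|\le A\|f\|$ for all $\om$ and $f\in\B$.
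Summing the exponential series gives
\begin{equation}\label{eq:small}
\|(e^{\theta g_\om}-1)f\|\le(e^{A|\theta|}-1)\|f\|,\qquad\theta\in\C .
\end{equation}
The \emph{twisted cocycle} is defined by $\mcl_\om^\theta f=\mcl_\om(e^{\theta g_\om}f)$ and $\mcl_\om^{\theta,(n)}=\mcl^\theta_{\sig^{n-1}\om}\circ\dots\circ\mcl^\theta_\om$.
Applying \eqref{eq:duality} $n$ times yields step R1:
\begin{equation}\label{eq:R1}
Z_n(\om,\theta)=m\big(\mcl_\om^{\theta,(n)}v_\om\big).
\end{equation}
By \eqref{eq:Z}, $Z_n$ is entire in $\theta$ and measurable in $\om$.

The \emph{variance} is
\[
\Sig^2=\gamma_0+2\sum_{k=1}^\infty\gamma_k,\qquad
\gamma_k=\int g\cdot(g\circ\tau^k)\,d\mu=\int m\big(g_{\sig^k\om}\,\mcl_\om^{(k)}(g_\om v_\om)\big)\,d\bbp(\om).
\]
Since $m(g_\om v_\om)=0$, condition (C3) gives $|\gamma_k|\le A^2VK'e^{-\lambda k}$.
Thus the series converges, and by invariance of $\mu$,
\begin{equation}\label{eq:variance}
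\int(S_ng)^2\,d\mu=n\gamma_0+2\sum_{k=1}^{n-1}(n-k)\gamma_k=n\Sig^2+O(1).
\end{equation}

\subsection{A zero-free disc}\label{sec:zerofree}

We run the twisted cocycle from any complex-valued initial function in the ball
\[
U_\om=\{f\in\B:\ m(f)=1,\ \|f-v_\om\|\le1\}.
\]

\begin{proposition}[Zero-free disc]\label{prop:key}
There is $r>0$ with the following property.
For $|\theta|<r$, $\om\in\Om$ and $f\in U_\om$, none of the numbers $z_n=m(\mcl_\om^{\theta,(n)}f)$ vanishes.
Furthermore, with $f_n=z_n^{-1}\mcl_\om^{\theta,(n)}f$, we have
\begin{equation}\label{eq:key}
\Big|\frac{z_{n+1}}{z_n}-1\Big|\le\frac12\quad\text{and}\quad\|f_n-\mcl_\om^{(n)}f\|\le1\qquad\text{for all }n\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $R=V+K'+1$. Applying (C3) to $f-v_\om$ shows that $\|\mcl_\om^{(n)}f\|\le R-1$ for all $n$.
Choose $r$ so small that $\eta:=R(e^{Ar}-1)$ satisfies
\[
\eta\le\frac12\quad\text{and}\quad 2\eta(1+R)\,\frac{K'}{1-e^{-\lambda}}\le1 .
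\]
We have $z_0=1$ and $f_0=f$.
Suppose inductively that $z_j\ne0$ and $\|f_j-\mcl_\om^{(j)}f\|\le1$ for $0\le j\le n$.
For these $j$ we have $m(f_j)=1$ and $\|f_j\|\le R$, so \eqref{eq:small} shows that
\[
u_j:=(e^{\theta g_{\sig^j\om}}-1)f_j\quad\text{satisfies}\quad\|u_j\|\le\eta .
\]
Integrating the identity $\mcl_\om^{\theta,(j+1)}f=z_j\,\mcl_{\sig^j\om}(f_j+u_j)$ gives $z_{j+1}/z_j=1+m(u_j)$.
Hence $|z_{j+1}/z_j-1|\le\frac12$, and in particular $z_{n+1}\ne0$.
Dividing the same identity by $z_{j+1}$, we obtain
\[
f_{j+1}=\mcl_{\sig^j\om}(f_j+d_j),\qquad\text{where}\quad d_j=\frac{u_j-m(u_j)f_j}{1+m(u_j)} .
\]
The errors satisfy $m(d_j)=0$ and $\|d_j\|\le2\eta(1+R)$.
Iterating this recursion and using (C3), we conclude that
\[
\|f_{n+1}-\mcl_\om^{(n+1)}f\|=\bigg\|\sum_{j=0}^n\mcl_{\sig^j\om}^{(n+1-j)}d_j\bigg\|\le2\eta(1+R)\,\frac{K'}{1-e^{-\lambda}}\le1 ,
\]
which closes the induction.
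\end{proof}

Allowing the initial function to vary in a ball has the following consequence.

\begin{cor}[Submultiplicativity]\label{cor:sub}
For $|\theta|<r$, $\om\in\Om$ and $n,k\ge0$,
\begin{equation}\label{eq:sub}
|Z_{n+k}(\om,\theta)|\le2\,|Z_n(\om,\theta)|\,|Z_k(\sig^n\om,\theta)| .
\end{equation}
\end{cor}

\begin{proof}
Let $f=v_\om+h\in U_\om$. For every complex $\zeta$ with $|\zeta|\le1$ we have $v_\om+\zeta h\in U_\om$, so Proposition~\ref{prop:key} gives
$Z_k(\om,\theta)+\zeta\,m(\mcl_\om^{\theta,(k)}h)\ne0$.
This forces $|m(\mcl_\om^{\theta,(k)}h)|<|Z_k(\om,\theta)|$. Therefore
\begin{equation}\label{eq:compare}
|m(\mcl_\om^{\theta,(k)}f)|\le2|Z_k(\om,\theta)|\qquad\text{for all }\om\in\Om\text{ and }f\in U_\om .
\end{equation}
By the second inequality in \eqref{eq:key}, the function $\mcl_\om^{\theta,(n)}v_\om/Z_n(\om,\theta)$ lies in $U_{\sig^n\om}$.
Applying \eqref{eq:compare} to this function, with $\sig^n\om$ in place of $\om$, gives \eqref{eq:sub}.
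\end{proof}

\subsection{Existence and analyticity of $\Lam(\theta)$}\label{sec:Lambda}

On the disc $D=\{\theta\in\C:|\theta|<r\}$, define
\[
\Lam_n(\om,\theta)=\frac1n\sum_{j=0}^{n-1}\Log\frac{Z_{j+1}(\om,\theta)}{Z_j(\om,\theta)},
\]
where $\Log$ is the principal logarithm.
By Proposition~\ref{prop:key} with $f=v_\om$, each ratio is within $\frac12$ of $1$.
Hence $\Lam_n(\om,\cdot)$ is holomorphic on $D$ and real on $(-r,r)$, and
\begin{equation}\label{eq:log}
Z_n=e^{n\Lam_n},\qquad|\Lam_n|\le\log2<1 .
\end{equation}
Primes will denote derivatives in $\theta$.
Centering and equivariance give $\int S_ng(\om,\cdot)\,d\mu_\om=0$, so differentiating \eqref{eq:Z} yields
\begin{equation}\label{eq:derivs}
\Lam_n(\om,0)=\Lam_n'(\om,0)=0,\qquad\Lam_n''(\om,0)=\frac1n\int S_ng(\om,\cdot)^2\,d\mu_\om .
\end{equation}
By Cauchy's estimates, the $k$th Taylor coefficient of $\Lam_n(\om,\cdot)$ at $0$ has modulus at most $r^{-k}$. Consequently,
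\begin{equation}\label{eq:taylor}
\Big|\Lam_n(\om,\theta)-\tfrac12\Lam_n''(\om,0)\,\theta^2\Big|\le\frac{2|\theta|^3}{r^3}\qquad\text{for }|\theta|\le\frac r2 .
\end{equation}

\begin{thm}\label{thm:Lambda}
There is a non-random holomorphic function $\Lam$ on $D$ such that, for \paeom, $\Lam_n(\om,\cdot)\to\Lam$ locally uniformly, together with all derivatives.
Moreover, $\Lam$ is real on $(-r,r)$, $\Lam(0)=\Lam'(0)=0$ and $\Lam''(0)=\Sig^2$.
\end{thm}

\begin{proof}
Fix a rational $\theta\in(-r,r)$.
By \eqref{eq:sub} and \eqref{eq:log}, the bounded functions $a_n=n\Lam_n(\cdot,\theta)+\log2$ satisfy the hypotheses of Theorem~\ref{thm:kingman}.
Thus, outside a single null set, $\Lam_n(\om,\theta)$ converges for all such $\theta$ to a limit independent of $\om$.
Theorem~\ref{thm:vitali} upgrades this to locally uniform convergence on $D$, with all derivatives, and the limit $\Lam$ is independent of $\om$ by the identity theorem.

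Only the value of $\Lam''(0)$ remains to be found.
Since $|\Lam_n''(\om,0)|\le2r^{-2}$, bounded convergence, \eqref{eq:derivs} and \eqref{eq:variance} give
\[
\Lam''(0)=\lim_{n\to\infty}\int\Lam_n''(\om,0)\,d\bbp(\om)=\lim_{n\to\infty}\frac1n\int(S_ng)^2\,d\mu=\Sig^2 .\qedhere
\]
\end{proof}

\begin{rmk}\normalfont
Although we shall not need it, $\operatorname{Re}\Lam(\theta)$ is the top Lyapunov exponent studied in \cite{DFGTV}.
Indeed, \eqref{eq:compare} and the bound $\|f_n\|\le R$ give $\|\mcl_\om^{\theta,(n)}f\|\le2R|Z_n(\om,\theta)|$ for $f\in U_\om$.
Every element of the unit ball of $\B$ equals $m(f)v_\om+(1+V)h$, where $|m(f)|\le1$ and $v_\om+h\in U_\om$.
Together with \eqref{eq:R1}, this shows that $\|\mcl_\om^{\theta,(n)}\|$ and $|Z_n(\om,\theta)|$ are comparable up to a constant factor.
\end{rmk}

\section{Limit theorems}\label{sec:limit}

Theorem~\ref{thm:ldt} follows from the behaviour of $\Lam_n$ on the real axis, and Theorems~\ref{thm:clt} and~\ref{thm:lclt} from its behaviour on the imaginary axis.
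Unless stated otherwise, $\om$ is a fixed point for which the convergence in Theorem~\ref{thm:Lambda} holds, and we write $S_n$, $Z_n(\theta)$ and $\Lam_n(\theta)$ for $S_ng(\om,\cdot)$, $Z_n(\om,\theta)$ and $\Lam_n(\om,\theta)$.

\subsection{Large deviations property}

We use Cram\'er's change of measure, as in the usual proof of the G\"artner--Ellis theorem \cite[Section 2.3]{DZ}.

\begin{proof}[Proof of Theorem~\ref{thm:ldt}]
Since $\Lam'(0)=0$ and $\Lam''(0)>0$, the restriction of $\Lam'$ to a small real neighbourhood of $0$ has a smooth, strictly increasing inverse $\ep\mapsto\theta_\ep$ on some interval $(-\ep_0,\ep_0)$, with $\theta_0=0$. Set
\[
c(\ep)=\ep\theta_\ep-\Lam(\theta_\ep).
\]
Then $c(0)=0$ and $c'(\ep)=\theta_\ep$, so $c$ has all the stated properties.

Let $0<\ep<\ep_0$. Markov's inequality gives $\mu_\om(S_n>n\ep)\le e^{-n(\ep\theta_\ep-\Lam_n(\theta_\ep))}$, whence
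\[
\limsup_{n\to\infty}\frac1n\log\mu_\om(S_n>n\ep)\le-c(\ep).
\]
For the lower bound, take $\ep'\in(\ep,\ep_0)$ and $\theta=\theta_{\ep'}>0$, and consider the probability measures $d\nu_n=e^{\theta S_n-n\Lam_n(\theta)}\,d\mu_\om$.
Under $\nu_n$, the variable $S_n/n$ has mean $\Lam_n'(\theta)\to\ep'$ and variance $\Lam_n''(\theta)/n\to0$.
By Chebyshev's inequality, the event $E_n=\{\ep<S_n/n<2\ep'-\ep\}$ satisfies $\nu_n(E_n)\to1$. Since
\[
\mu_\om(S_n>n\ep)\ge\mu_\om(E_n)\ge e^{-n(\theta(2\ep'-\ep)-\Lam_n(\theta))}\,\nu_n(E_n),
\]
we get
\[
\liminf_{n\to\infty}\frac1n\log\mu_\om(S_n>n\ep)\ge-c(\ep')-\theta_{\ep'}(\ep'-\ep).
\]
Letting $\ep'\downarrow\ep$ finishes the proof.
\end{proof}

\subsection{Central limit theorem}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Fix $t\in\R$. By \eqref{eq:log}, \eqref{eq:taylor} and Theorem~\ref{thm:Lambda},
\begin{equation}\label{eq:clt}
Z_n(it/\sqrt n)=\exp\Big(-\tfrac12\Lam_n''(0)\,t^2+O(n^{-1/2})\Big)\longrightarrow e^{-\Sig^2t^2/2}.
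\end{equation}
The left-hand side is the characteristic function of $S_n/\sqrt n$ under $\mu_\om$, so L\'evy's continuity theorem applies.
\end{proof}

\subsection{Local central limit theorem}\label{sec:lclt}

The aperiodicity condition reads as follows.
\begin{enumerate}[leftmargin=3.5em]
\item[(C5)] For \paeom, each compact interval $I\subset\R\setminus\{0\}$ admits constants $C>0$ and $\rho\in(0,1)$, which may depend on $\om$, such that $\|\mcl_\om^{it,(n)}\|\le C\rho^n$ for all $t\in I$ and $n\ge0$.
\end{enumerate}
We use it only through its consequence $|Z_n(\om,it)|\le CV\rho^n$, which follows from \eqref{eq:R1}.

\begin{lemma}[Gaussian bound]\label{lem:gauss}
Assume \textup{(C5)}. Then $\Sig^2>0$.
Moreover, for \paeom\ and every $W>0$, there are $B,b>0$ such that for all large $n$,
\[
|Z_n(\om,it)|\le Be^{-bnt^2}\qquad\text{whenever }|t|\le W .
\]
\end{lemma}

\begin{proof}
If $\Sig^2=0$, then $\int(S_ng)^2\,d\mu$ is bounded by \eqref{eq:variance}. Hence, for a small fixed $t\ne0$ and all $n$,
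\[
\int\operatorname{Re}Z_n(\om,it)\,d\bbp(\om)=\int\cos(tS_ng)\,d\mu\ge1-\frac{t^2}2\int(S_ng)^2\,d\mu\ge\frac12 .
\]
But the left-hand side tends to $0$ by (C5) and bounded convergence. So $\Sig^2>0$.

Now fix $\om$ and put $\delta=\min(r/2,\ r^3\Sig^2/16)$.
For large $n$ we have $\Lam_n''(0)\ge\Sig^2/2$, and then \eqref{eq:taylor} gives
\[
|Z_n(it)|\le\exp\Big(-\frac{n\Sig^2t^2}4+\frac{2n|t|^3}{r^3}\Big)\le e^{-n\Sig^2t^2/8}\qquad\text{for }|t|\le\delta .
\]
For $\delta\le|t|\le W$, condition (C5) gives $|Z_n(it)|\le CV\rho^n\le CV\rho^{nt^2/W^2}$.
The two bounds together prove the lemma.
\end{proof}

Write $\hat h(t)=\int_\R h(x)e^{-itx}\,dx$.
To pass from test functions to intervals, we use the following standard approximation.

\begin{thm}[Beurling--Selberg; see \cite{Vaaler} or {\cite[Chapter 1]{Montgomery}}]\label{thm:selberg}
Given a bounded interval $J$ and $W>0$, there are continuous integrable functions $h_-\le 1_J\le h_+$ on $\R$ such that $\hat h_\pm$ vanishes outside $[-W,W]$ and $\int_\R h_\pm\,dx=|J|\pm2\pi/W$.
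\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:lclt}]
Fix $\om$ for which the conclusions of Theorem~\ref{thm:Lambda} and Lemma~\ref{lem:gauss} hold, and set
\[
p_n(s)=\frac1{\sqrt{2\pi}}\,e^{-\frac{s^2}{2n\Sig^2}}=\frac\Sig{2\pi}\int_\R e^{its/\sqrt n}\,e^{-\Sig^2t^2/2}\,dt .
\]
Let $h$ be continuous and integrable, with $\hat h$ vanishing outside $[-W,W]$.
Fourier inversion, Fubini's theorem and a rescaling of $t$ give
\[
\Sig\sqrt n\int h(s+S_n)\,d\mu_\om=\frac\Sig{2\pi}\int_\R e^{its/\sqrt n}\,\hat h(t/\sqrt n)\,Z_n(it/\sqrt n)\,dt .
\]
Subtracting $\hat h(0)p_n(s)$, we find that
\begin{multline}\label{eq:fourier}
\sup_{s\in\R}\bigg|\Sig\sqrt n\int h(s+S_n)\,d\mu_\om-p_n(s)\int_\R h\,dx\bigg|\\
\le\frac\Sig{2\pi}\int_\R\Big|\hat h(t/\sqrt n)\,Z_n(it/\sqrt n)-\hat h(0)\,e^{-\Sig^2t^2/2}\Big|\,dt .
\end{multline}
The last integrand tends to $0$ pointwise by \eqref{eq:clt}.
By Lemma~\ref{lem:gauss}, for large $n$ it is at most $\|\hat h\|_\infty(Be^{-bt^2}+e^{-\Sig^2t^2/2})$ on all of $\R$.
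Hence both sides of \eqref{eq:fourier} tend to $0$ by dominated convergence.

Apply this to the functions $h_\pm$ of Theorem~\ref{thm:selberg}.
Since $h_-\le1_J\le h_+$ and $0\le p_n\le1/\sqrt{2\pi}$, we obtain
\[
\limsup_{n\to\infty}\,\sup_{s\in\R}\Big|\Sig\sqrt n\,\mu_\om(s+S_n\in J)-|J|\,p_n(s)\Big|\le\frac{\sqrt{2\pi}}W .
\]
As $W$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
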